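\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Planar Lombardi Drawings for Subcubic Graphs\\ without Circle Packing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of Eppstein's theorem that planar graphs of maximum degree three have planar Lombardi drawings. For a 3-connected cubic graph we put one vertex at infinity, put the others on the triangular lattice, and draw each bounded edge as a scaled side of a Reuleaux triangle. Two local operations then produce all remaining graphs. The proof uses neither circle packing nor hyperbolic geometry, and it constructs an exact drawing in a linear number of arithmetic steps.
\end{abstract}

\section{Introduction}

A \emph{Lombardi drawing} of a graph represents each edge by a circular arc or line segment, with the edges equally spaced in angle around each vertex~\cite{DEGKN}. It is \emph{planar} if no edges cross. Not every planar graph has a planar Lombardi drawing~\cite{DEGKN,DEGKL}, but Eppstein~\cite{Epp12} proved that those of maximum degree three do. His algorithm draws an $n$-vertex graph in time $T+O(n)$, where $T$ is the time to compute and optimally transform circle packings of total size $O(n)$.

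For a 3-connected cubic graph, Eppstein applies the Koebe--Andreev--Thurston circle packing theorem to the dual graph, and extracts the drawing from a Voronoi diagram in hyperbolic 3-space. He then handles lower connectivity with SPQR trees and with a system of arcs inset into the faces. Later accounts~\cite{EppSoap,Epp14} describe the same diagram as a planar power diagram, but they still start from a circle packing, and we know of no earlier proof that avoids one. Circle packings cannot in general be expressed by radicals~\cite{BDEG}, so the term $T$ stands for a numerical approximation procedure.

In this paper we show that circle packing is unnecessary. We require the three edges at every finite vertex to leave in the same three directions, $90^\circ$, $210^\circ$ and $330^\circ$. An arc joining two different directions of this set has a chord of prescribed slope, so it remains only to choose the lengths of the chords. Integer lengths found by counting will do, and one lemma about an equilateral triangle shows that the arcs do not cross. The existence proof, in Sections~\ref{sec:prelim}--\ref{sec:bridges}, assumes only planar duality and the basic properties of M\"obius transformations. Section~\ref{sec:time} shows that it takes time $O(n)$, removing the term $T$.

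Several ingredients come from earlier work. We add vertices in an order dual to the canonical ordering of de Fraysseix, Pach and Pollack~\cite{FPP}. The chords of our arcs form a three-slope layout of the kind introduced by Kant~\cite{Kant}; see also~\cite{DESW} and the hexagon tilings of~\cite{DGHKK}. Our progression from high to low connectivity, and the gluing of drawings by M\"obius transformations, are Eppstein's~\cite{Epp12}, and Lemma~\ref{lem:sprout} is a local version of his way of attaching bridges. The new point is that a three-slope layout can be bent into a planar Lombardi drawing.

\section{Preliminaries}
\label{sec:prelim}

\subsection{M\"obius transformations}

The input graph is simple, but intermediate graphs may have parallel edges; they never have loops. We draw in the extended plane $\mathbb{C}\cup\{\infty\}$, where lines count as circles through $\infty$. From now on, \emph{drawing} means planar Lombardi drawing in the extended plane. Thus edges meet at $120^\circ$ at vertices of degree three, and at $180^\circ$ at vertices of degree two. The angle at $\infty$ between two rays is the angle between their directions, wherever the rays start.

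A M\"obius transformation $z\mapsto(az+b)/(cz+d)$ preserves circles and angles, so it takes drawings to drawings. Any three points can be sent to any other three, so any edge can be sent to any chosen arc, with its endpoints in a chosen order. Sending an unused point to $\infty$ gives a drawing in the ordinary plane.

\subsection{Reuleaux arcs}

A \emph{$60^\circ$ arc} is one sixth of a circle. Its radius equals the length of its chord, and we call this number its \emph{size}. Let $\omega=e^{i\pi/3}$, so that $\omega+\bar\omega=1$. We use three types of $60^\circ$ arc, the translated and scaled sides of an upright Reuleaux triangle. For size $s$ they are as follows.
\begin{center}
\begin{tabular}{lcccc}
type & chord, left to right & bulges & leaves left end at & leaves right end at\\ \hline
\emph{rising} & $s\omega$ & up and left & $90^\circ$ & $210^\circ$\\
\emph{level} & $s$ & down & $330^\circ$ & $210^\circ$\\
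\emph{falling} & $s\bar\omega$ & up and right & $330^\circ$ & $90^\circ$
\end{tabular}
\end{center}
Each is the graph of a continuous function of $x$. Every bounded face of our first construction will have the following form (Figure~\ref{fig}, left).

\begin{lemma}
\label{lem:hex}
From each corner $P_i$ of an equilateral triangle $\Delta$ of side $S$, cut off an equilateral triangle of side $s_i\ge0$, where $s_1+s_2+s_3<S$. Replace what remains of each side of $\Delta$ by one $60^\circ$ arc bulging outward. Divide each cut arbitrarily into segments, and replace each segment by a $60^\circ$ arc bulging inward. Then the arcs form a simple closed curve.
\end{lemma}

\begin{proof}
Let $W_i$ be the $60^\circ$ wedge at $P_i$ that contains $\Delta$, and let $\Sigma_i$ be the sector of $W_i$ of radius $s_i$. The curved side of $\Sigma_i$ is the inward $60^\circ$ arc on the whole $i$th cut. Every inward arc on this cut is obtained by shrinking that side toward a point of the cut, so by convexity it lies in $\Sigma_i$. The three sectors are disjoint, because $s_i+s_j<S$.

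The outward arcs on the two sides through $P_i$ lie outside $W_i$ except at their endpoints, so they touch $\Sigma_i$ only at the ends of the cut. The third outward arc has radius $S-s_j-s_k>s_i$, and its center $O$ lies in $\Delta$. For any point $X$ of this arc, both $O-P_i$ and $X-O$ belong to the $60^\circ$ cone $W_i-P_i$, so their inner product is nonnegative. Hence $|X-P_i|\ge|X-O|>s_i$, and this arc misses $\Sigma_i$.

Finally, the interior of each arc lies in the open half-strip erected perpendicularly on its chord. These half-strips are disjoint for two outward arcs, and for two inward arcs on the same cut.
\end{proof}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.85]
\fill[black!12] (0,0)--(1,0) arc (0:60:1)--cycle;
\fill[black!12] (5,0)--(3,0) arc (180:120:2)--cycle;
\fill[black!12] (2.5,4.330)--(2,3.464) arc (240:300:1)--cycle;
\draw[dashed] (0,0)--(5,0)--(2.5,4.330)--cycle;
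\draw[thick] (0.5,0.866) arc (60:0:1) arc (240:300:2) arc (180:120:1) arc (180:120:1);
\draw[thick] (0.5,0.866) arc (180:120:3) arc (240:300:1) arc (60:0:2);
\foreach \x/\y in {0.5/0.866,1/0,3/0,3.5/0.866,4/1.732,2/3.464,3/3.464}
  \fill (\x,\y) circle (2.2pt);
\node[left] at (0.5,0.866) {$u$};
\node[right] at (4,1.732) {$v$};
\node[above left] at (2,3.464) {$z_1$};
\node[above right] at (3,3.464) {$z_k$};
\end{tikzpicture}
\qquad
\begin{tikzpicture}[scale=1.15]
\draw[thick] (0,0) arc (240:300:2) arc (240:300:1);
\draw[thick] (0,0) arc (180:120:1) arc (240:300:1) arc (60:0:1);
\draw[thick] (1.5,0.866) arc (180:120:1) arc (60:0:2);
\draw[thick] (0.5,0.866) arc (180:120:2) arc (60:0:1);
\draw[thick,->] (0,0)--+(210:0.7);
\draw[thick,->] (3,0)--+(330:0.7);
\draw[thick,->] (1.5,2.598)--+(90:0.7);
\foreach \x/\y in {0/0,2/0,3/0,0.5/0.866,1.5/0.866,2/1.732,1.5/2.598}
  \fill (\x,\y) circle (1.6pt);
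\end{tikzpicture}
\caption{Left: the curve of Lemma~\ref{lem:hex}, with its sectors shaded and its vertices labeled as in Section~\ref{sec:cubic}. Right: our drawing of the cube, whose eighth vertex is at $\infty$.}
\label{fig}
\end{figure}

\subsection{Canonical orderings}

The next lemma is the canonical ordering of~\cite{FPP}, reversed and dualized. We include its short proof.

\begin{lemma}
\label{lem:order}
Let $t$ be a vertex of a 3-edge-connected cubic planar graph $G$. Then $G$ can be built from $t$ as follows, while maintaining a left-to-right list of \emph{open} vertices.
\begin{enumerate}
\item Add a cycle $t\,z_1\cdots z_k\,t$ through $k\ge1$ new vertices. The list is $z_1,\dots,z_k$.
\item While the list has more than one entry, for some two consecutive entries $u,v$ add a path $u\,z_1\cdots z_k\,v$ through $k\ge1$ new vertices, and replace $u,v$ in the list by $z_1,\dots,z_k$.
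\item Join the remaining open vertex to $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
The dual of $G$ has no loops or parallel edges, so it is a simple triangulation, whose triangles are the vertices of $G$. Take $t$ as its outer triangle, and let $LR$ be an edge of $t$. We delete dual vertices one at a time, keeping a triangulated disk bounded by $LR$ and a path $P=w_0\cdots w_m$ from $L$ to $R$, until only the edge $LR$ is left.

Among the edges $w_iw_j$ with $j-i\ge2$, one of which is $LR$, choose one minimizing $j-i$. By planarity and minimality, $w=w_{i+1}$ has no neighbors on $P$ other than $w_i$ and $w_{i+2}$. Delete $w$. This removes a fan of triangles $z_1,\dots,z_k$ with $k\ge1$, and replaces the two edges of $P$ at $w$ by the $k$ edges of the fan opposite $w$. The new $P$ is again a simple path.

Call a removed triangle open if it borders an edge of $P$; it then borders exactly one, and $P$ orders the open triangles. The first fan runs from $t$ to $t$. Each later fan runs between the two consecutive open triangles that bordered the edges of $P$ at $w$. At the end one open triangle remains, and it is adjacent to $t$ across $LR$.
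\end{proof}

\section{Three-edge-connected cubic graphs}
\label{sec:cubic}

We draw $G$ in the order given by Lemma~\ref{lem:order}, with $t$ at $\infty$. The edges $z_jz_{j+1}$ will be level arcs, and we fix their sizes in advance. Each such edge creates a \emph{gap} between two consecutive entries of the list. The gap persists, although the entries on either side may be replaced, until a later step chooses those two entries as $u,v$ and so \emph{closes} it. Every gap is eventually closed. Working backward through the steps, we give each level edge
\begin{equation}
\label{eq:size}
\text{size}=1+\text{(total size of the level edges added by the step that closes its gap)}.
\end{equation}

The drawing is then built from the bottom up (Figure~\ref{fig}, right), with two invariants.
\begin{itemize}
\item The partial drawing has no crossings. It lies on or below the graph of a continuous function, the \emph{contour}, which consists of drawn edges and passes through the open vertices in order.
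\item Between consecutive open vertices, the contour is a \emph{valley}: zero or more falling arcs, then the level arc that created this gap, then zero or more rising arcs.
\end{itemize}

For step 1, draw $z_1\cdots z_k$ from left to right as level arcs, starting at $z_1=0$. Add a ray from $z_1$ in direction $210^\circ$ and a ray from $z_k$ in direction $330^\circ$. Both invariants hold.

For step 2, let the falling, level and rising parts of the valley from $u$ to $v$ have total sizes $f$, $h$ and $r$. By~\eqref{eq:size}, the new level edges have total size $h-1$. Since $\omega+\bar\omega=1$,
\[
v-u\;=\;f\bar\omega+h+r\omega\;=\;(r+1)\,\omega+(h-1)+(f+1)\,\bar\omega .
\]
We can therefore draw the path $u\,z_1\cdots z_k\,v$ as a rising arc of size $r+1$, followed by the new level arcs, followed by a falling arc of size $f+1$.

The valley and the new path together form the curve of Lemma~\ref{lem:hex}. The triangle has side $f+h+r$, and its lower left, lower right and top cuts have lengths $f$, $r$ and $h-1$. The outward arcs are the level arc of the valley and the first and last arcs of the new path. So the new path meets the valley only at $u$ and $v$. Both are graphs of functions on the same interval, and the new path leaves $u$ above the valley, so it stays above it. Thus it crosses nothing, and it replaces the valley in the contour. The valley to the left of $u$, if any, gains a rising arc at its right end. The valley to the right of $v$, if any, gains a falling arc at its left end. Each new gap has a single level arc as its valley. Hence both invariants are preserved.

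For step 3, draw a ray straight up from the last open vertex. It lies above the contour, so it crosses nothing.

Each finite vertex receives edges in directions $210^\circ$ and $330^\circ$ when it is created, and an edge in direction $90^\circ$ when it leaves the list or in step 3. The three rays to $t$ have the same three directions. All angles are therefore $120^\circ$, and we have proved:

\begin{theorem}
\label{thm:3con}
Every 3-edge-connected cubic planar graph has a planar Lombardi drawing.
\end{theorem}

This includes the graph with two vertices and three parallel edges, which is drawn as three rays from the origin.

\section{Bridgeless cubic graphs}

One gluing operation will serve both for two-edge cuts and for bridges. To \emph{splice} two disjoint graphs at edges $e_1=a_1b_1$ and $e_2=a_2b_2$ is to replace these edges by $a_1a_2$ and $b_1b_2$.

\begin{lemma}
\label{lem:splice}
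If two graphs have drawings $D_1$ and $D_2$, then any splice of them has a drawing.
\end{lemma}

\begin{proof}
Transform $D_1$ so that $e_1$ is the real segment $[-1,1]$. Transform $D_2$ so that $e_2$ is the complementary arc of the real line, through $\infty$. In both cases put $a_i$ at $-1$ and $b_i$ at $1$. Some small disk around $0$ meets $D_1$ only in the interior of $e_1$. The part of $D_2$ other than $e_2$ is bounded, so scaling $D_2$ by a small factor $\varepsilon$ puts that part inside the disk. Now replace $e_1$ and $e_2$ by the segments $[-1,-\varepsilon]$ and $[\varepsilon,1]$. Each segment is contained in both of the old edges, so it crosses nothing and changes no angle.
\end{proof}

\begin{theorem}
\label{thm:2con}
Every 2-edge-connected cubic planar graph has a planar Lombardi drawing.
\end{theorem}

\begin{proof}
We use induction on the number of vertices. By Theorem~\ref{thm:3con} we may assume that the graph $G$ has a two-edge cut $\{a_1a_2,b_1b_2\}$, with $a_i$ and $b_i$ on side $i$. Since $G$ has no bridge, both sides are connected. Also $a_i\ne b_i$, for otherwise the third edge at this vertex would be a bridge. Let $G_i$ be side $i$ with a new edge $a_ib_i$. It arises from $G$ by contracting the other side into $a_i$, so it is a smaller 2-edge-connected cubic planar graph. Draw $G_1$ and $G_2$ by induction, and splice them at the new edges.
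\end{proof}

\section{Subcubic graphs with bridges}
\label{sec:bridges}

We can always \emph{subdivide} an edge of a drawing, by declaring an interior point to be a vertex. To \emph{sprout} an edge is to subdivide it and attach a new leaf to the new vertex.

\begin{lemma}
\label{lem:sprout}
If a graph of maximum degree at most three has a drawing, then so does the result of sprouting any edge $uv$.
\end{lemma}

\begin{proof}
Transform the drawing so that $u=0$, $v=\infty$, and $uv$ is the upward vertical ray. Every other edge at $u$ or $v$ makes an angle of at least $120^\circ$ with this ray, so near that vertex it lies in the open lower half-plane. Thus, apart from $u$ and $v$ themselves, the other edges meet the closed upper half-plane in a compact subset of $\mathbb{C}$ disjoint from the ray. For small $\varepsilon>0$ this subset also misses the half-strip $0\le x\le2\varepsilon$, $y\ge0$.

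Put the new vertex at $w=\varepsilon\omega$. Replace $uv$ by the rising arc from $u$ to $w$, the upward ray from $w$ to $v$, and a segment of length $\varepsilon$ from $w$ in direction $330^\circ$. These three edges lie in the half-strip, and meet only at $w$, at $120^\circ$ angles. The directions at $u$ and $v$ are unchanged.
\end{proof}

Now let $G$ be any planar graph of maximum degree at most three. Its connected components can be drawn side by side, so assume that it is connected. Break every bridge into two pendant edges, each ending at a new leaf. Each resulting component consists of a 2-edge-connected subgraph $B$, possibly a single vertex, with pendant edges attached. We draw it as follows.
\begin{itemize}
\item If $B$ is a single vertex, draw a star of equally spaced segments.
\item If $B$ is a cycle, then it has at least three vertices, so two of them have the same degree in $G$. If this degree is two, start from a circle through two vertices. If it is three, start from the drawing of three parallel edges, and erase a middle portion of one edge to leave two pendant edges.
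\item Otherwise, suppressing the degree-two vertices of $B$ gives a 2-edge-connected cubic planar graph. Start from its drawing given by Theorem~\ref{thm:2con}.
\end{itemize}
In the last two cases, insert the missing vertices of $B$ one at a time, sprouting for a vertex that has a pendant edge and subdividing for one that does not.

Finally, restore each bridge $a_1a_2$ by splicing its two pendant edges $a_1b_1$ and $a_2b_2$, and erasing the isolated edge $b_1b_2$ with its endpoints. The bridges connect the components in a tree, so each splice joins two separate drawings. We have reached the main result:

\begin{theorem}
\label{thm:main}
Every planar graph of maximum degree at most three has a planar Lombardi drawing.
\end{theorem}

\section{Running time}
\label{sec:time}

We count arithmetic operations, comparisons and square roots of real numbers as unit steps. An arc is stored as its endpoints and one interior point.

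\begin{theorem}
\label{thm:time}
Given an $n$-vertex planar graph of maximum degree at most three, we can construct a planar Lombardi drawing of it in time $O(n)$.
\end{theorem}

\begin{proof}
Planar embeddings~\cite{HT}, canonical orderings~\cite{CP} and bridges can be found in linear time. The construction of Section~\ref{sec:cubic} is then linear, since each edge is covered as part of a valley at most once. It remains to order the splices and to choose the numbers $\varepsilon$.

\emph{Ordering the splices.}
Two edges of a 2-edge-connected plane graph form a cut exactly when they border the same two faces. Bucket sorting groups the edges by their pairs of faces, and a walk around each face puts each group in cyclic order. A group of $k\ge2$ edges links $k$ parts of the graph in a ring. Remove every such group, and close each of its parts with a new edge as in Theorem~\ref{thm:2con}. This leaves 3-edge-connected pieces, and the incidences between pieces and rings form a tree. By traversing this tree we rebuild the graph with splices in which $D_2$ is always a single unused piece. We traverse the tree of bridges in the same way, with $D_2$ a single finished component. The drawings used as $D_2$ have total size $O(n)$. So it suffices to subdivide and sprout in time $O(1)$, and to splice in time $O(|D_2|)$.

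\emph{Initial clearance.}
With each drawing we store a lower bound $\delta>0$ on the distance between nonadjacent edges, in the chordal metric of the Riemann sphere. For the drawings of constant size this is a constant. In Section~\ref{sec:cubic}, the size~\eqref{eq:size} counts level edges, and the chords of the contour have slope at most $\sqrt3$ in absolute value. Hence all radii are integers, all finite vertices and circle centers lie in $\mathbb{Z}+\mathbb{Z}\omega$, and all have magnitude $O(n)$. At each of its ends, a shortest segment between two nonadjacent edges either meets a vertex or is normal to an edge. Its length therefore has the form $\frac12|\sqrt A-B|$ for integers $A=O(n^2)$ and $B=O(n)$, and being nonzero it is $\Omega(1/n)$. At least one of the two edges is bounded, so we may take $\delta=c_0/n^3$ for an absolute constant $c_0>0$.

\emph{Performing an operation.}
Each operation replaces one edge $e$ by new material near $e$. We construct this material in the normalized coordinates of Lemma~\ref{lem:splice} or~\ref{lem:sprout} and map it back, leaving the rest of the old drawing in place. A M\"obius transformation distorts chordal distances by a factor of at most $(|a|^2+|b|^2+|c|^2+|d|^2)/|ad-bc|$. Using this bound, in constant time we can make the disk or half-strip of the lemma small enough to lie within $\delta/2$ of $e$, and to avoid the at most four edges adjacent to $e$ as the lemma requires. It then avoids all other edges as well. For a splice, one scan of $D_2$ gives the scale factor.

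To update $\delta$, note that new edges are at distance at least $\delta/2$ from old edges not adjacent to $e$. Distances between edges inherited from $D_2$ are bounded using its stored value and the distortion bound. Every other new pair consists of a new edge and one of $O(1)$ edges, namely the neighbors of $e$ and the edges created by the operation. We compute these distances directly, within the allowed time.

At the end, the disk of Lemma~\ref{lem:splice}, taken at any edge, supplies an unused point to send to $\infty$. Bounding boxes then let us place the connected components side by side.
\end{proof}

\section{Conclusions}

We have shown that planar Lombardi drawings of subcubic graphs can be obtained from a canonical ordering, one lemma of Euclidean geometry and two local operations. Circle packing keeps some advantages: Eppstein's drawings display the symmetries of the graph~\cite{Epp12}, and for bridgeless cubic graphs they are soap bubble clusters~\cite{EppSoap}. We claim neither property for ours. Also, although our drawings of 3-edge-connected cubic graphs lie on a lattice of linear width before the vertex at infinity is moved, nested splices may create very small features. It would be interesting to know whether every subcubic planar graph has a planar Lombardi drawing in which the ratio of the largest to the smallest distance between vertices is polynomial.

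\end{document}
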